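\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\wh}{\widehat}

\title{Optimal Rates for Adversarial Classification:\\ A Short Proof along Coordinate Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

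\begin{document}
\maketitle

\begin{abstract}
An attack on a classifier succeeds near its decision boundary, so a bound on
adversarial risk has to measure a neighborhood of that boundary. Zhang, Peng
and Yang recently determined the minimax adversarial excess risk under
anisotropic H\"older smoothness and a margin condition. We give a short,
self-contained proof of their theorem, with the same assumptions and the same
classifier. The neighborhood is measured one coordinate line at a time. The
logarithmic derivative of a univariate polynomial bounds the cost of each cell
on a line, and Rolle's theorem bounds the number of cells that matter. These
two facts replace the semialgebraic tube estimate and the multiscale analysis
of derivatives in the original proof. For the lower bound, one family of
distributions yields both the statistical and the adversarial term, and only
the logarithmic regime needs a second example.
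\end{abstract}

{\small\noindent\textbf{Keywords.}
Adversarial classification; anisotropic smoothness; margin condition; minimax
rates; polynomial interpolation.\par}

\section{Introduction}
A classifier that is accurate on clean inputs may fail when those inputs are
slightly displaced \citep{Szegedy2014}. A statistical theory should say how
much of this loss is unavoidable. \citet{ZPY} answered this question for
nonparametric classification. They showed that the minimax adversarial excess
risk is of the order of the usual classification rate plus a function of the
attack radius. That function is a fractional power, is linear, or carries a
logarithm, depending on the margin exponent and the least smooth direction.

The difficult part of their proof bounds the volume of a neighborhood of a
random, piecewise algebraic decision boundary. We simplify the proof by
answering three questions.
\begin{itemize}
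\item Can this volume be bounded using polynomials in one variable only?
\item How often can a smooth regression function approach $1/2$ along a line?
\item Do the statistical and adversarial lower bounds need different examples?
\end{itemize}
Lemmas~\ref{lem:poly} and~\ref{lem:count} answer the first two, each in a few
lines. The answer to the third is no, except in the logarithmic regime. Apart
from calculus and linear algebra, the proof of the minimax rate uses only the
inequalities of Bernstein and Pinsker.

\subsection{Boundary susceptibility probability}
Let $P$ be the law of $(X,Y)\in[0,1]^d\times\{0,1\}$. Write $P_X$ for the law
of $X$, and put
\[
\eta(x):=P(Y=1\mid X=x),\qquad \Delta(x):=|\eta(x)-\tfrac12|,\qquad
f^*:=\1\{\eta\ge\tfrac12\}.
\]
An attacker may move $x$ anywhere in
$A_r(x):=\{x'\in[0,1]^d:\|x'-x\|_2\le r\}$. The adversarial excess risk of a
classifier $f$ is
\[
\cE_r(f):=P\{f(x')\ne Y\text{ for some }x'\in A_r(X)\}-P\{f^*(X)\ne Y\}.
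\]
Call $x$ \emph{susceptible} if $f$ is not constant on $A_r(x)$, and let $\cV_f$
be the set of such points. Following \citet{ZPY}, we call
$B_r(f):=P_X(\cV_f)$ the boundary susceptibility probability. Up to a factor
of two, $\cE_r$ equals $\cE_0+B_r$, so the task is to control $B_r$.

\subsection{Related work}
\citet{AT} obtained minimax rates without attacks, using local polynomial
plug-in rules and a hypercube of alternatives. \citet{Zhang2019} and
\citet{Bungert2023} split adversarial risk into ordinary risk and a boundary
term. \citet{MMS} bound the Hausdorff distance between adversarially trained
classifiers and the Bayes classifier.

The results proved here are due to \citet{ZPY}, whose proof is the only earlier
one that we know. Their upper bound has two geometric ingredients. The first
is a tube estimate for semialgebraic sets, obtained from a randomly shifted
grid and a bound on connected components; see \citet{Wongkew1993} and
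\citet{Lotz2012} for earlier tube estimates. The second sorts the points of a
level set into dyadic layers according to the size of their derivatives.
Separate peeling arguments then treat rough and smooth regression functions.
We use none of these steps. Their lower bound has four constructions, which
we reduce to two. We keep their classifier, their risk decomposition, their
erase-or-retain dichotomy, the ingredients of their hypercube, and their
log-periodic example.

Our two main lemmas adapt ideas from other fields. \citet{Kane2011} and
\citet{KM2021} show that the successive derivatives of a polynomial grow slowly
at most points of Gaussian space, and deduce that its sign is locally stable.
Lemma~\ref{lem:poly} is a version of this principle along coordinate lines.
\citet{GG2011} group zeros and apply Rolle's theorem to study roots of H\"older
functions, and \citet{Yomdin2013} bounds a smooth function through its values
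on a small set. Lemma~\ref{lem:count} uses such a bound to count near-zeros by
an integral that the margin condition controls directly.

\subsection{Organization}
Section~\ref{sec:setup} fixes the model, Section~\ref{sec:minimax} states the
results, and Section~\ref{sec:conclusion} discusses the method.
Appendices~\ref{app:dec}--\ref{app:lower} contain the complete proof of the
minimax rate. Appendix~\ref{app:extra}, which that proof does not use, extends
the upper bound to the remaining tuning parameters allowed by \citet{ZPY}.

\section{Problem formulation}\label{sec:setup}
Classifiers are Borel maps $[0,1]^d\to\{0,1\}$. The set $\cV_f$ is then
analytic, hence measurable for every completed finite Borel measure.

\subsection{Decomposition of the adversarial excess risk}
The ordinary excess risk is $\cE_0(f)=\int2\Delta\,\1\{f\ne f^*\}\,dP_X$. We
use the following comparison of \citet{ZPY}, which is reproved in
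Appendix~\ref{app:dec}.

\begin{theorem}\label{thm:dec}
For every $f$ and $r\ge0$, we have
$\frac12\{\cE_0(f)+B_r(f)\}\le\cE_r(f)\le\cE_0(f)+B_r(f)$.
\end{theorem}

\subsection{Model class and assumptions}
A function $g$ on an interval is \emph{$(\gamma,L)$-H\"older} if it has
$m=\lceil\gamma\rceil-1$ continuous derivatives and
$|g^{(m)}(s)-g^{(m)}(t)|\le L|s-t|^{\gamma-m}$. Given
$\bm\beta\in(0,\infty)^d$, let $\beta_-$, $\beta_+$ and
$\bar\beta=d/\sum_j\beta_j^{-1}$ be the minimum, maximum and harmonic mean of
its entries. Put $m_j:=\lceil\beta_j\rceil-1$.

\begin{assumption}[Smoothness]\label{ass:holder}
The function $\eta$ is continuous. Its sections in coordinate $j$ are
$(\beta_j,L)$-H\"older, with derivatives of orders $1,\ldots,m_j$ bounded by $L$.
\end{assumption}
\begin{assumption}[Margin]\label{ass:margin}
$P_X(\Delta\le u)\le C_\alpha u^\alpha$ for all $u>0$, where $\alpha>0$.
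\end{assumption}
\begin{assumption}[Density]\label{ass:density}
$P_X$ has a density on $[0,1]^d$ with values in $[\mu_-,\mu_+]$, where
$0<\mu_-\le1\le\mu_+<\infty$.
\end{assumption}
\begin{assumption}[Parameter range]\label{ass:range}
$\alpha\bar\beta\le d$ and $\alpha(1\wedge\beta_+)\le1$.
\end{assumption}

Let $\cP$ be the class of all such distributions, and set
\[
\mathcal R_{n,r}:=\inf_{\wh f}\sup_{P\in\cP}\E\,\cE_r(\wh f),
\]
where $\wh f$ is built from $n$ independent observations $(X_i,Y_i)$ with law
$P$. Positive constants $c,C$ depend only on the parameters of $\cP$ and on
the degree $p$ chosen below.

\section{Minimax rates}\label{sec:minimax}
The two terms of the rate are $\varepsilon_n^{1+\alpha}$ and $\psi(r)$, where
$\varepsilon_n:=n^{-\bar\beta/(2\bar\beta+d)}$. For $0<t,r\le1$, define
\[
\Lambda(t):=\begin{cases}t^{\alpha\beta_--1},\\ \log(e/t),\\ 1,\end{cases}
\qquad
\psi(r):=\begin{cases}
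r^{\beta_-(1+\alpha)/(\beta_-+1)},&\text{if }\alpha\beta_-<1,\\
r\log(e/r),&\text{if }\alpha\beta_-=1\text{ and }\beta_->1,\\
r,&\text{otherwise,}\end{cases}
\]
with the same three cases for both functions, and let $\psi(0):=0$.

\subsection{Piecewise local polynomial classifier and upper bound}
Fix an integer $p\ge1$ with $p+1>\beta_+$. Given $h_1,\ldots,h_d$ with integer
reciprocals, partition $[0,1]^d$ into cells $Q$ with these side lengths and
volume $V:=\prod_jh_j$. The sides are half-open intervals $[s,s+h_j)$, except
that the last one is closed. Let $z_Q$ be the center of $Q$, and let
$\phi_Q(x)$ list the monomials of degree at most $p$ in the variables
$(x_j-z_{Q,j})/h_j$. Put
\[
\wh G_Q:=\frac1{nV}\sum_{i:X_i\in Q}\phi_Q(X_i)\phi_Q(X_i)^\top,\qquad
\wh s_Q:=\frac1{nV}\sum_{i:X_i\in Q}\phi_Q(X_i)Y_i.
\]
The number $\kappa:=\mu_-\lambda_{\min}(V^{-1}\int_Q\phi_Q\phi_Q^\top)>0$ does
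not depend on the cell or the bandwidths. Let
$\wh P_Q:=\phi_Q^\top\wh G_Q^{-1}\wh s_Q$ if
$\lambda_{\min}(\wh G_Q)\ge\kappa/2$, and $\wh P_Q:=1/2$ otherwise. The
classifier is $\wh f_{\bm h}:=\1\{\wh P_Q\ge1/2\}$ on $Q$. Finally, write
\[
\underline h:=\min_jh_j,\qquad b:=\sum_jh_j^{\beta_j},\qquad
\delta:=b+(nV)^{-1/2},
\]
and note that $\delta\ge\underline h^{\beta_-}$.

\begin{theorem}\label{thm:upper}
If $nV\ge1$ and $0\le r\le\underline h$, then
\[
\sup_{P\in\cP}\E\,\cE_r(\wh f_{\bm h})\le C\left\{\delta^{1+\alpha}
+r\Lambda(\underline h)\Bigl(\frac{\delta}{\underline h^{\beta_-}}\Bigr)^{1+\alpha}
+\1\{r^{1\wedge\beta_-}>\delta\}\Bigl(\frac r{\underline h}\Bigr)^2\right\}.
\]
\end{theorem}

The last term vanishes when $\beta_-\le1$, so this implies Theorem~3.1 of
\citet{ZPY}. It also vanishes at the optimal bandwidths, and this is what
permits a short proof of the rate. When $r^{1\wedge\beta_-}\le\delta$, an
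attack changes $\eta$ by at most the order of the estimation error. Hence
$\eta$ is close to $1/2$ at the susceptible point itself, and we never have to
locate the decision boundary.

\begin{corollary}\label{cor:upper}
For all $n\ge1$ and $0\le r\le1$, there are bandwidths
$h_j\asymp(\varepsilon_n\vee r^{\beta_-/(\beta_-+1)})^{1/\beta_j}$ for which
$\sup_{P\in\cP}\E\,\cE_r(\wh f_{\bm h})\le C\{\varepsilon_n^{1+\alpha}+\psi(r)\}$.
\end{corollary}

\subsection{Geometric mechanism for the lower bound}
Along a segment on which $\eta$ crosses $1/2$, a classifier pays either for
ignoring the crossing or for changing its label. We state this dichotomy for a
single segment, so that it applies to regression functions of all $d$
variables. Put $e_f:=2\Delta\,\1\{f\ne f^*\}+\1_{\cV_f}$.

\begin{lemma}\label{lem:erase}
For every classifier $f$ and closed segment $J\subset[0,1]^d$,
\[
\int_Je_f\ge\min\left\{r,\ \int_J(\eta-\tfrac12)_+,\ \int_J(\tfrac12-\eta)_+\right\},
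\]
where the integrals are with respect to length.
\end{lemma}

In this form the dichotomy applies to the hypercube used for the statistical
term. A single vertex of that hypercube gives the adversarial term outside the
logarithmic regime.

\begin{theorem}\label{thm:lower}
If $C_\alpha$ exceeds a constant depending only on $d,\alpha,\bm\beta,L$, then
$\mathcal R_{n,r}\ge c\{\varepsilon_n^{1+\alpha}+\psi(r)\}$ for all $n\ge1$ and
$0\le r\le1$.
\end{theorem}

Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower} together give the main
result of \citet{ZPY}, their Corollary~3.6.

\begin{corollary}[Minimax rate]\label{cor:minimax}
Under Assumptions~\ref{ass:holder}--\ref{ass:range}, with $C_\alpha$ as in
Theorem~\ref{thm:lower},
\[
\mathcal R_{n,r}\asymp n^{-\frac{\bar\beta(1+\alpha)}{2\bar\beta+d}}+\psi(r),
\qquad n\ge1,\quad 0\le r\le1.
\]
\end{corollary}

\section{Conclusion and Discussion}\label{sec:conclusion}
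The adversarial term is a product of two one-dimensional quantities. A cell
costs $O(r)$ on each coordinate line, and an average line has
$O(\Lambda(\underline h))$ cells in which $\eta$ is too close to $1/2$ for its
side to be determined. For $\beta_->1$, the three regimes reflect whether
$\int_0^1u^{\alpha-1-1/\beta_-}\,du$ diverges like a power, diverges
logarithmically, or converges.

The geometric argument uses only that the fit is piecewise polynomial and that
its error on each cell has moments of the right order. It therefore applies to
other estimators with these properties. We have not revisited the results of
\citet{ZPY} on adaptation and on ordinary-risk budgets.

\appendix
\paragraph{Notation for the appendices.}
We abbreviate $\beta:=\beta_-$ and $h:=\underline h$. Every coordinate section
of $\eta$ is $(\beta,L)$-H\"older. Indeed, with $m=\lceil\beta\rceil-1$, either
$m_j=m$ and the exponent can be lowered, or $m_j>m$ and $\partial_j^m\eta$ is
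$L$-Lipschitz in $x_j$. Changing one coordinate at a time gives
$|\eta(x')-\eta(x)|\le dLr^{1\wedge\beta}$ for $x'\in A_r(x)$. A
\emph{$j$-line} is a line parallel to the $j$th axis. We index such lines by
the remaining coordinates $y\in[0,1]^{d-1}$.

\section{Proof of the loss decomposition}\label{app:dec}
Given $X=x$, the excess loss is $2\Delta(x)\1\{f(x)\ne f^*(x)\}$ if
$x\notin\cV_f$, and is $\frac12+\Delta(x)$ if $x\in\cV_f$. Since
$\Delta\le\frac12$, in both cases it lies between $e_f(x)/2$ and $e_f(x)$.
Integration proves Theorem~\ref{thm:dec}.\qed

\section{Proof of the upper bound}\label{app:upper}
We prove Theorem~\ref{thm:upper} when
\begin{equation}\label{eq:main-case}
p\ge m_1+\cdots+m_d\qquad\text{and}\qquad r^{1\wedge\beta}\le\delta.
\end{equation}
This suffices for the minimax rate, because we are free to choose $p$ and the
optimal bandwidths satisfy the second condition. The auxiliary lemmas are in
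Section~\ref{app:aux}. Write $\wh f=\wh f_{\bm h}$ and
\[
E_Q:=\sup_Q|\wh P_Q-\eta|,\qquad
T_Q:=dLr^{1\wedge\beta}+\max_{Q':\,\dist(Q',Q)\le r}E_{Q'}.
\]
As $r\le h$, the maximum involves at most $5^d$ cells. By
Lemma~\ref{lem:moments}, both $Z=E_Q$ and $Z=T_Q$ satisfy
$\E Z^{\alpha+2}\le C\delta^{\alpha+2}$. Markov's inequality gives, for $t\ge0$,
\begin{equation}\label{eq:tail}
\Pp(Z\ge t)\le C(1\vee t/\delta)^{-\alpha-2}
\le C\int_1^\infty\1\{t\le q\delta\}\,\frac{dq}{q^{\alpha+3}}.
\end{equation}

\subsection{Ordinary excess risk}
If $x\in Q$ and $\wh f(x)\ne f^*(x)$, then $\Delta(x)\le E_Q$. By
\eqref{eq:tail} and the margin condition,
\begin{equation}\label{eq:ordinary}
\E\,\cE_0(\wh f)\le C\int_1^\infty q\delta\,P_X(\Delta\le q\delta)\,
\frac{dq}{q^{\alpha+3}}\le C\delta^{1+\alpha}.
\end{equation}

\subsection{Boundary susceptibility probability}\label{app:bsp}
Assume $r>0$, since $B_0=0$. A susceptible point $x\in Q$ has two properties.

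First, $\Delta(x)\le T_Q$. Indeed, $\wh f(x')\ne f^*(x)$ for some
$x'\in A_r(x)$. If $Q'$ is the cell of $x'$, then $1/2$ lies between
$\wh P_{Q'}(x')$ and $\eta(x)$, and these numbers differ by at most $T_Q$.

Second, either $x$ is within $r$ of a face of $Q$, or the sign of
$\wh P_Q-1/2$ is not constant on $A_r(x)$. Take the set $S_j$ that
Lemma~\ref{lem:poly} gives for this polynomial. Add to it the points within $r$
of the two faces of $Q$ orthogonal to the $j$th axis, and call the result
$S_{Q,j}$. Then $x\in S_{Q,j}$ for some $j$, and every $j$-line meets $S_{Q,j}$
in length at most $Cr$.

Let $\Delta_{Q,j}(y)$ be the infimum of $\Delta$ over the intersection of $Q$
with the $j$-line $y$, where $\inf\varnothing=\infty$. The two properties and
Fubini's theorem give
\begin{equation}\label{eq:lines}
B_r(\wh f)\le Cr\sum_j\int\sum_Q\1\{\Delta_{Q,j}(y)\le T_Q\}\,dy.
\end{equation}

It remains to count cells. Put $K_j(y,u):=\#\{Q:\Delta_{Q,j}(y)\le u\}$. We
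claim that
\begin{equation}\label{eq:count}
\int K_j(y,qh^\beta)\,dy\le Cq^{1+\alpha}\Lambda(h),\qquad q\ge1.
\end{equation}
On the line $y$, choose a minimizer of $\Delta$ in the closure of every second
counted cell. This gives at least $K_j/2$ points, any two at distance at least
$h$. Apply Lemma~\ref{lem:count} to the section of $\eta-1/2$, integrate over
$y$, and use $\Leb\{\Delta\le u\}\le Cu^\alpha$. For $\beta\le1$, the result is
at most $Cq^\alpha h^{\alpha\beta-1}\le Cq^\alpha\Lambda(h)$. For $\beta>1$, it
is at most $C+Cq^{1/\beta}I$, where
\[
I:=\int_{[0,1]^d}\frac{dx}{(\Delta+h^\beta)^{1/\beta}}
\le\frac1\beta\int_{h^\beta}^\infty\frac{\Leb\{\Delta\le u\}}{u^{1+1/\beta}}\,du
\le1+C\int_{h^\beta}^1u^{\alpha-1-1/\beta}\,du\le C\Lambda(h).
\]
This proves \eqref{eq:count}. Now take expectations in \eqref{eq:lines}. By
\eqref{eq:tail}, \eqref{eq:count} and $\delta\ge h^\beta$,
\begin{equation}\label{eq:bsp}
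\E B_r(\wh f)\le Cr\sum_j\int_1^\infty\!\!\int K_j(y,q\delta)\,dy\,
\frac{dq}{q^{\alpha+3}}\le Cr\Lambda(h)(\delta/h^\beta)^{1+\alpha}.
\end{equation}

\subsection{Combination of the bounds}
Theorem~\ref{thm:dec}, \eqref{eq:ordinary} and \eqref{eq:bsp} prove
Theorem~\ref{thm:upper} under \eqref{eq:main-case}. For
Corollary~\ref{cor:upper}, put
$\varepsilon:=\varepsilon_n\vee r^{\beta/(\beta+1)}$ and
$h_j:=1/\lfloor\varepsilon^{-1/\beta_j}\rfloor$. Then
$\varepsilon^{1/\beta_j}\le h_j\le2\varepsilon^{1/\beta_j}$, and therefore
\[
nV\ge\varepsilon^{-2}\ge1,\qquad h\ge r^{1/(\beta+1)}\ge r,\qquad
r^{1\wedge\beta}\le\varepsilon\le\delta\le C\varepsilon\le Ch^\beta.
\]
Since $\Lambda$ is nonincreasing, the excess risk is at most
\[
C\bigl\{\varepsilon_n^{1+\alpha}+r^{\beta(1+\alpha)/(\beta+1)}
+r\Lambda(r^{1/(\beta+1)})\bigr\}\le C\{\varepsilon_n^{1+\alpha}+\psi(r)\},
\]
where the terms in $r$ are absent if $r=0$.\qed

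\subsection{Auxiliary technical lemmas}\label{app:aux}
The first two lemmas are standard facts about polynomial fitting. The last two
contain the geometry.

\begin{lemma}\label{lem:interp}
Let $g$ be $(\gamma,L)$-H\"older on an interval $J$, and let $U$ be the
polynomial of degree at most $m=\lceil\gamma\rceil-1$ that agrees with $g$ at
$m+1$ given distinct points of $J$. Then $|g-U|\le L|J|^\gamma$ on $J$.
\end{lemma}
\begin{proof}
By Rolle's theorem, each derivative of $g-U$ of order $0,\ldots,m$ has a zero
in $J$. As $U^{(m)}$ is constant, $|(g-U)^{(m)}|\le L|J|^{\gamma-m}$. Integrate
$m$ times, starting from these zeros.
\end{proof}

\begin{lemma}\label{lem:moments}
If $nV\ge1$ and $p\ge\sum_jm_j$, then $\E E_Q^k\le C_k\delta^k$ for every $k\ge1$.
\end{lemma}
\begin{proof}
Let $\Pi_j$ be interpolation in $x_j$ at $m_j+1$ equally spaced points of the
$j$th side of $Q$. These operators have bounded norms for the supremum norm on
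$\overline Q$. The polynomial $\theta^\top\phi_Q:=\Pi_1\cdots\Pi_d\eta$ has
degree at most $p$, and Lemma~\ref{lem:interp} gives
\begin{equation}\label{eq:approx}
\sup_Q|\eta-\theta^\top\phi_Q|
=\sup_Q\Bigl|\sum_j\Pi_1\cdots\Pi_{j-1}(\eta-\Pi_j\eta)\Bigr|\le Cb.
\end{equation}
This polynomial is bounded on $Q$, so $\|\theta\|\le C$. Write $G=\E\wh G_Q$
and $s=\E\wh s_Q$. Then $\lambda_{\min}(G)\ge\kappa$, and
$\|s-G\theta\|\le Cb$ by \eqref{eq:approx}. Set
$\xi:=b+\|\wh G_Q-G\|_{\rm op}+\|\wh s_Q-s\|$.

If $\lambda_{\min}(\wh G_Q)\ge\kappa/2$, then
$\|\wh G_Q^{-1}\wh s_Q-\theta\|\le(2/\kappa)\|\wh s_Q-\wh G_Q\theta\|\le C\xi$.
Otherwise $\xi\ge\kappa/2$ and $E_Q\le1/2$. In both cases $E_Q\le C\xi$.
Each entry of $\wh G_Q$ and $\wh s_Q$ is a mean of $n$ independent variables
bounded by $1/V$, with variance at most $\mu_+/V$. By Bernstein's inequality,
its deviation from its expectation has $L^k$ norm at most
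$C_k\{(nV)^{-1/2}+(nV)^{-1}\}$. Thus $\E\xi^k\le C_k\delta^k$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $F$ be a polynomial of degree at most $p$ on $\R^d$, and let $r>0$. There
are open sets $S_1,\ldots,S_d$ such that every $j$-line meets $S_j$ in length
at most $C_{d,p}\,r$, and $\sgn F\in\{-1,0,1\}$ is constant on the closed ball
of radius $r$ around any $x\notin\bigcup_jS_j$.
\end{lemma}
\begin{proof}
Let $S_j$ be the set where $|\partial^kF|<2dr\,|\partial_j\partial^kF|$ for some
multi-index $k$. Only the indices with $|k|<p$ contribute. Fix one of them, and
let $w$ be the restriction of $\partial^kF$ to a $j$-line. If
$|w(t)|<2dr|w'(t)|$, then $w$ is nonconstant. Since $w'/w=\sum_i(t-z_i)^{-1}$
over its complex roots, $t$ lies within $2dpr$ of a root. The set of such $t$
has length at most $4dp^2r$.

If $x$ lies in no $S_j$, induction gives
$|\partial^kF(x)|\le(2dr)^{-|k|}|F(x)|$ for all $k$. For $\|v\|_2\le r$,
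Taylor's formula then yields
\[
|F(x+v)-F(x)|\le|F(x)|\sum_{k\ne0}\frac{(2d)^{-|k|}}{k!}=(\sqrt e-1)|F(x)|.
\]
As $\sqrt e-1<1$, the sign does not change.
\end{proof}

\begin{lemma}\label{lem:count}
Let $g$ be $(\beta,L)$-H\"older on $[0,1]$, and let $0<h\le1\le q$. Suppose that
$|g|\le qh^\beta$ at $N$ points, any two of which are at distance at least $h$.
Then
\[
N\le\begin{cases}
2h^{-1}\Leb\{|g|\le(q+L)h^\beta\},&\beta\le1,\\[1mm]
C+Cq^{1/\beta}\int_0^1(|g|+h^\beta)^{-1/\beta},&\beta>1.
\end{cases}
\]
\end{lemma}
\begin{proof}
For $\beta\le1$, the open $h/2$-neighborhoods of the points in $[0,1]$ are
disjoint, have length at least $h/2$, and lie in $\{|g|\le(q+L)h^\beta\}$.

For $\beta>1$, let $m=\lceil\beta\rceil-1\ge1$, and form
$\lfloor N/(m+1)\rfloor$ disjoint groups of $m+1$ consecutive points. Let $J$
be the interval spanned by one group, so that $|J|\ge h$. The Lagrange basis
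polynomials of the group are bounded on $J$ by $(|J|/h)^m$. By
Lemma~\ref{lem:interp} and $m<\beta$, we have on $J$
\[
|g|+h^\beta\le L|J|^\beta+(m+1)qh^\beta(|J|/h)^m+h^\beta\le Cq|J|^\beta.
\]
Hence $\int_J(|g|+h^\beta)^{-1/\beta}\ge(Cq)^{-1/\beta}$. The intervals $J$ are
disjoint, and summing over them proves the claim.
\end{proof}

\section{Proof of the lower bound}\label{app:lower}
Here $P_X$ is uniform, so Theorem~\ref{thm:dec} gives
$\cE_r(f)\ge\frac12\int e_f\,dx$. We first define the family used for both
terms.

Take a smooth nondecreasing function $\chi$ that equals $-1$ on $[0,1/8]$ and
$1$ on $[3/8,\infty)$, with $\chi(1/4)=0<\chi'(1/4)$. For $u\in\R^d$, put
\[
\zeta(u):=\sgn\{\chi(\|u\|_2)\}\,|\chi(\|u\|_2)|^{1\wedge(1/\alpha)}.
\]
Given $0<\varepsilon\le1$, now let
\[
h_j:=\varepsilon^{1/\beta_j},\qquad \lambda:=\alpha\bar\beta/d\le1,\qquad
\ell_j:=h_j\lfloor h_j^{\lambda-1}\rfloor\in[h_j^\lambda/2,\,h_j^\lambda].
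\]
Cut $D:=\prod_j[0,\ell_j]$ into $M$ boxes $Q_k$ with sides $h_j$, centers $z_k$
and volume $V=\varepsilon^{d/\bar\beta}$. Then
$MV=\Leb(D)\asymp\varepsilon^\alpha$. On $Q_k$ use the coordinates
$u_j=(x_j-z_{k,j})/h_j$, and let $\zeta_k(x):=\zeta(u)$, extended by $1$ outside
$Q_k$. For $\sigma\in\{0,1\}^M$, let $P_\sigma$ have regression function
\begin{equation}\label{eq:family}
\eta_\sigma(x):=\frac12+a\Bigl\{\varepsilon
+\varepsilon\sum_k\sigma_k(\zeta_k(x)-1)+\sum_j(x_j-\ell_j)_+^{\beta_j}\Bigr\}.
\end{equation}
By Lemma~\ref{lem:family}, we may fix $a\le1/8$ so that $P_\sigma\in\cP$ and
$1/4\le\eta_\sigma\le3/4$ for all $\varepsilon$ and $\sigma$.

\subsection{Statistical component}
We follow Assouad's method. Take $\varepsilon=\varepsilon_n$, so that
$n\varepsilon^2V=1$. If $\sigma$ and $\sigma'$ differ only in entry $k$, the
regression functions differ only on $Q_k$, by at most $2a\varepsilon$. Hence
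\[
\operatorname{KL}(P_\sigma^{\otimes n},P_{\sigma'}^{\otimes n})
\le\tfrac{16}3(2a\varepsilon)^2nV\le\tfrac13,
\]
and by Pinsker's inequality the total variation distance is at most $1/2$.

On the core $\{\|u\|_2\le1/8\}$ of $Q_k$, which has volume $cV$, we have
$\eta_\sigma-1/2=a\varepsilon(1-2\sigma_k)$. At each point $x$ of this core,
$\sigma$ and $\sigma'$ thus have opposite Bayes labels. For any $\wh f$, the two
probabilities that $\wh f(x)$ differs from the Bayes label sum to at least
$1/2$. Averaging over $\sigma$ and integrating over the cores gives
\begin{equation}\label{eq:stat}
\mathcal R_{n,r}\ge\mathcal R_{n,0}\ge2a\varepsilon\cdot\tfrac14\cdot cMV
\ge c\,\varepsilon_n^{1+\alpha}.
\end{equation}

\subsection{Adversarial component}
\begin{proof}[Proof of Lemma~\ref{lem:erase}]
If $f$ is constant on $J$, it disagrees with $f^*$ either wherever $\eta>1/2$ or
wherever $\eta<1/2$, and the claim follows. Otherwise, both labels occur
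arbitrarily close to some $z\in J$. Every point of $J$ at distance less than
$r$ from $z$ is then susceptible. These points have length at least
$\min\{r,|J|/2\}$, and $|J|/2\ge\int_J(\eta-1/2)_+$.
\end{proof}

Let $r>0$, and order the coordinates so that $\beta_1=\beta$. In each of the
following two cases, we find one $P\in\cP$ under which $\cE_r(f)\ge c\psi(r)$
for every classifier $f$.

\medskip\noindent\textbf{Case 1: the power and linear regimes.}
Take $\sigma=(1,\ldots,1)$ in \eqref{eq:family}. Consider a segment $J$ that
crosses $Q_k$ in the first direction, with $\|(u_2,\ldots,u_d)\|_2\le1/16$.
On it, $\eta_\sigma-1/2$ equals $-a\varepsilon$ for $|u_1|\le1/16$, and
$a\varepsilon$ for $|u_1|\ge3/8$. Lemma~\ref{lem:erase} gives
$\int_Je_f\ge\min\{r,a\varepsilon h_1/8\}$. In each box these segments have
cross-sectional measure $cV/h_1$, so
\[
\cE_r(f)\ge c\,\frac{MV}{h_1}\min\{r,\varepsilon h_1\}
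\ge c\min\{r\varepsilon^{\alpha-1/\beta},\ \varepsilon^{1+\alpha}\}.
\]
The choice $\varepsilon=r^{\beta/(\beta+1)}$ gives
$cr^{\beta(1+\alpha)/(\beta+1)}$, and the choice $\varepsilon=1$ gives $cr$.

\medskip\noindent\textbf{Case 2: $\alpha\beta=1$ and $\beta>1$.}
Let $w(t):=t^\beta\sin(2\pi\log_2t)$, with $w(0):=0$, and take
$\eta(x)=1/2+a'w(x_1)$. By Lemma~\ref{lem:log}, this distribution lies in $\cP$
for a fixed $a'>0$. The function $w$ takes both signs on $[1/2,1]$, and
$w(t/2)=2^{-\beta}w(t)$. So its positive and negative parts both have integral
at least $c2^{-i(\beta+1)}$ over $J_i:=[2^{-i-1},2^{-i}]$. Applying
Lemma~\ref{lem:erase} to each $J_i$ on each $1$-line gives
\[
\cE_r(f)\ge c\sum_{i\ge0}\min\{r,2^{-i(\beta+1)}\}\ge cr\log(e/r).
\]

Thus $\mathcal R_{n,r}\ge c\psi(r)$. Together with \eqref{eq:stat}, this proves
Theorem~\ref{thm:lower}.\qed

\subsection{Technical lemmas for the lower bound}
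In both lemmas, the amplitude and the required size of $C_\alpha$ depend only
on $d,\alpha,\bm\beta,L$.

\begin{lemma}\label{lem:family}
If $a$ is small enough and $C_\alpha$ is then large enough, every $P_\sigma$
belongs to $\cP$, and $1/4\le\eta_\sigma\le3/4$.
\end{lemma}
\begin{proof}
The range condition holds when $a\le1/(4d+4)$.

If $\alpha\le1$, then $\zeta$ is smooth. If $\alpha>1$, then $\zeta$ is H\"older
of order $1/\alpha$, and Assumption~\ref{ass:range} gives $\beta_j\le1/\alpha$
for all $j$. In either case, the compactly supported function $\zeta-1$
satisfies the bounds of Assumption~\ref{ass:holder} with some constant $C$. So
does $\varepsilon(\zeta_k-1)$, because $\varepsilon=h_j^{\beta_j}$. These
functions have disjoint supports, so at most two of them contribute to an
increment. The function $(t-\ell_j)_+^{\beta_j}$ satisfies the same bounds on
$[0,1]$, since its $m_j$th derivative is a multiple of
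$(t-\ell_j)_+^{\beta_j-m_j}$. Hence Assumption~\ref{ass:holder} holds for small
$a$.

For the margin condition, let $H_v:=\{|\eta_\sigma-1/2|\le av\}$. The zero of
$\chi$ is simple, so $\Leb\{|\zeta|\le t\}\le Ct^{1\vee\alpha}\le Ct^\alpha$ for
$t<1$. If $v<\varepsilon$, then $H_v\subset D$, and
\[
\Leb(H_v)\le CMV(v/\varepsilon)^\alpha\le Cv^\alpha.
\]
If $\varepsilon\le v\le1$, every $x\in H_v$ satisfies
$x_j\le\ell_j+v^{1/\beta_j}\le2v^{\lambda/\beta_j}$ for all $j$, so
$\Leb(H_v)\le2^dv^\alpha$. The case $v>1$ is trivial.
\end{proof}

\begin{lemma}\label{lem:log}
Let $\alpha=1/\beta<1$. If $a'$ is small enough and $C_\alpha$ is then large
enough, the distribution in Case~2 belongs to $\cP$.
\end{lemma}
\begin{proof}
We have $|w^{(i)}(t)|\le C_it^{\beta-i}$ on $(0,1]$ for every $i$. With
$m=\lceil\beta\rceil-1$, it follows that $w\in C^m[0,1]$ and that, for $s<t$,
\[
|w^{(m)}(t)-w^{(m)}(s)|\le C\int_s^tv^{\beta-m-1}\,dv\le C(t-s)^{\beta-m}.
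\]
This gives Assumption~\ref{ass:holder} and $0\le\eta\le1$ for small $a'$. The
zeros of $w$ in $J_0$ are simple, so
$\Leb\{t\in J_0:|w(t)|\le v\}\le C(1\wedge v)$. By scaling,
\[
\Leb\{|w|\le v\}\le C\sum_{i\ge0}2^{-i}(1\wedge2^{i\beta}v)\le Cv^{1/\beta},
\]
where we split the sum at $2^{-i}=v^{1/\beta}$ and use $\beta>1$.
\end{proof}

\section{Other degrees and bandwidths}\label{app:extra}
Corollary~\ref{cor:minimax} is now proved. This appendix removes the two
restrictions in \eqref{eq:main-case}, so that Theorem~\ref{thm:upper} and
Corollary~\ref{cor:upper} hold as stated.

\subsection{Small degrees}
The condition $p\ge\sum_jm_j$ was used only to obtain \eqref{eq:approx}. Under
$p+1>\beta_+$, that bound follows from the telescoping argument of \citet{ZPY},
which we repeat. Let $N$ be the largest integer with $2^N\max_jh_j\le1$. Choose
boxes $\overline Q=R_0\subset\cdots\subset R_N\subset[0,1]^d$, where $R_i$ has
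sides $2^ih_j$. Let $U_i$ be the interpolant $\Pi_1\cdots\Pi_d\eta$ formed on
$R_i$. As in \eqref{eq:approx}, we have
$\sup_{R_i}|U_i-U_{i+1}|\le C2^{i\beta_+}b$ and $\sup_{R_N}|U_N|\le C$.

For a polynomial $U$ of bounded degree, let $U^{>p}$ be the part of degree
greater than $p$ in its expansion at $z_Q$. Rescaling $R_i$ gives
$\sup_Q|U^{>p}|\le C2^{-i(p+1)}\sup_{R_i}|U|$. Therefore
\[
\sup_Q|U_0^{>p}|\le Cb\sum_{i<N}2^{-i(p+1-\beta_+)}+C2^{-N(p+1)}\le Cb,
\]
and $U_0-U_0^{>p}$ satisfies the bound in \eqref{eq:approx}.

\subsection{Radii above the estimation error}
The condition $r^{1\wedge\beta}\le\delta$ was used only to bound $T_Q$. It is
enough to prove \eqref{eq:lines} with $E_Q$ in place of $T_Q$ and with an added
term $C(r/h)^2$. Fix $j$, and write points as $(t,y)$ with $t=x_j$.

For $d\ge2$ we use a projection step familiar from cylindrical decomposition
\citep{Collins1975}. Given a polynomial $F$ of degree at most $p$ and an
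interval $I=[t_0,t_1]$, there is a nonzero polynomial $R(y)$ of bounded degree
with the following property.
\begin{quote}
$(\ast)$ If $R$ has no zero in a ball $B$, then $F(\cdot,y)$ has a zero in $I$
either for all $y\in B$ or for none.
\end{quote}
If $F$ vanishes identically on $t=t_0$ or $t=t_1$, take $R=1$. Otherwise, remove
repeated factors from $F$. Take $R=F$ if $F$ does not involve $t$, and
$R=F(t_0,\cdot)F(t_1,\cdot)\operatorname{Res}_t(F,\partial_tF)$ if it does. The
resultant is nonzero because $F$ is squarefree. Where $R\ne0$, all zeros in $I$
are simple and interior. The set of $y\in B$ having such a zero is thus open
and closed in $B$, which proves $(\ast)$.

Consider a cell $Q$ and its at most two neighbors in direction $j$. For each of
these cells $Q'$, apply $(\ast)$ to $\wh P_{Q'}-1/2$ and the closed $j$th side of
$Q'$. Call a point $y$ in the projection of $Q$ \emph{exceptional} if it is
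within $r$ of the boundary of that projection, or within $r$ of a zero of one
of these polynomials $R$. For $d=1$, nothing is exceptional. By
Lemma~\ref{lem:poly} in dimension $d-1$, the exceptional set has measure at most
$C(r/h)V/h_j$. Summed over the $1/V$ cells, the points of $Q\cap S_{Q,j}$ with
exceptional $y$ have volume at most $C(r/h)^2$.

Now let $x=(t,y)\in Q$ with $y$ not exceptional, and suppose that
$\Delta_{Q',j}(y)>E_{Q'}$ for each of these cells $Q'$. On the line $y$, the
polynomials $\wh P_{Q'}-1/2$ then have the sign of $\eta-1/2$ on their closed
cells. By continuity of $\eta$, this is one and the same nonzero sign. By
$(\ast)$, they keep this sign on all $j$-lines within distance $r$ of $y$. Since
$r\le h_j$, the point $x$ is not susceptible. Hence a susceptible point of
$Q\cap S_{Q,j}$ with nonexceptional $y$ forces $\Delta_{Q',j}(y)\le E_{Q'}$ for
one of at most three cells. This gives the required form of \eqref{eq:lines}.
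The rest of Section~\ref{app:bsp} applies with $Z=E_Q$ in \eqref{eq:tail}.\qed

\begin{thebibliography}{99}
\bibitem[Audibert and Tsybakov(2007)]{AT}
J.-Y. Audibert and A.~B. Tsybakov. Fast learning rates for plug-in classifiers.
\emph{Annals of Statistics}, 35:608--633, 2007.

\bibitem[Bungert et~al.(2023)]{Bungert2023}
L.~Bungert, N.~Garc\'ia Trillos, and R.~Murray. The geometry of adversarial
training in binary classification. \emph{Information and Inference},
12:921--968, 2023.

\bibitem[Collins(1975)]{Collins1975}
G.~E. Collins. Quantifier elimination for real closed fields by cylindrical
algebraic decomposition. \emph{Lecture Notes in Computer Science}, 33:134--183,
1975.

\bibitem[Ghisi and Gobbino(2011)]{GG2011}
M.~Ghisi and M.~Gobbino. Higher order Glaeser inequalities and optimal
regularity of roots of real functions. arXiv:1107.2694, 2011.

\bibitem[Kane(2011)]{Kane2011}
D.~M. Kane. A small PRG for polynomial threshold functions of Gaussians.
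arXiv:1104.1209, 2011.

\bibitem[Kelley and Meka(2021)]{KM2021}
Z.~Kelley and R.~Meka. Random restrictions and PRGs for PTFs in Gaussian space.
arXiv:2103.14134, 2021.

\bibitem[Lotz(2012)]{Lotz2012}
M.~Lotz. On the volume of tubular neighborhoods of real algebraic varieties.
arXiv:1210.3742, 2012.

\bibitem[Morris et~al.(2026)]{MMS}
R.~Morris, R.~Murray, and K.~Stinson. On the tradeoff between robustness and
geometric accuracy in adversarial training. arXiv:2610.22955, 2026.

\bibitem[Szegedy et~al.(2014)]{Szegedy2014}
C.~Szegedy, W.~Zaremba, I.~Sutskever, J.~Bruna, D.~Erhan, I.~Goodfellow, and
R.~Fergus. Intriguing properties of neural networks. In \emph{ICLR}, 2014.

\bibitem[Wongkew(1993)]{Wongkew1993}
R.~Wongkew. Volumes of tubular neighbourhoods of real algebraic varieties.
\emph{Pacific Journal of Mathematics}, 159:177--184, 1993.

\bibitem[Yomdin(2013)]{Yomdin2013}
Y.~Yomdin. Remez-type inequality for smooth functions. arXiv:1306.3641, 2013.

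\bibitem[Zhang et~al.(2019)]{Zhang2019}
H.~Zhang, Y.~Yu, J.~Jiao, E.~P. Xing, L.~El Ghaoui, and M.~I. Jordan.
Theoretically principled trade-off between robustness and accuracy. In
\emph{ICML}, 2019.

\bibitem[Zhang, Peng and Yang(2026)]{ZPY}
Y.~Zhang, J.~Peng, and Y.~Yang. Nonparametric classification under adversarial
attacks: Decision-boundary geometry and optimal rates. arXiv:2611.19347, 2026.
\end{thebibliography}

\end{document}
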